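# The local resilience of Hamiltonicity in random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** What proportion of its edges must each vertex of a random geometric graph keep to force a Hamilton cycle? We determine the threshold in every dimension $d$, on the torus and in the cube, for all radii from a large multiple of the connectivity threshold up to a small constant. It is the value of a deterministic variational problem. It equals $1/2$ if and only if $d=1$. As $d\to\infty$, it is $1/2+(2/e)^{d/2+o(d)}$ on the torus, but $1-e^{-\Theta(d)}$ in the cube. On the two-dimensional torus it is below $0.567$; the previous bound was about $0.92$.

## 1. Introduction

The graph $G_d(n,r)$ has $n$ independent uniform points of $[0,1]^d$ as vertices, two being adjacent if their Euclidean distance is at most $r$. The graph $T_d(n,r)$ is defined in the same way on $(\mathbb R/\mathbb Z)^d$. A spanning subgraph $H\subseteq G$ is an *$\alpha$-subgraph* if $d_H(v)\ge\alpha d_G(v)$ for every vertex $v$. We write a.a.s. for "with probability tending to 1 as $n\to\infty$".

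Lee and Sudakov [5] proved that a.a.s. every $(1/2+\varepsilon)$-subgraph of the binomial random graph is Hamiltonian once $p\ge C\log n/n$. Frieze [3, Problem 43] raised the corresponding question for random geometric graphs. Espuny Díaz, Lichev and Wesolek [2] conjectured that the threshold is again $1/2$, in both models and all dimensions, whenever $r\ge C(\log n/n)^{1/d}$.

### Previous results

Let $\theta_d$ be the volume of the unit ball. For $C(\log n/n)^{1/d}\le r=o(1)$, it is shown in [2] that a.a.s. every $(\alpha_d+\varepsilon)$-subgraph of either model is Hamiltonian, where
$$\alpha_d=1-\frac1{2d^{d/2}\theta_d}.\tag{1}$$
Thus $\alpha_2\approx0.92$ and $\alpha_3\approx0.977$. For $d=1$ they improve the constant to $2/3$.

Lang, Müyesser, Schacht and Schildkraut [4] proved the conjecture for $T_1(n,r)$. They disproved it for $T_2(n,r)$, and for $G_1(n,r)$ at certain constant radii $r>1/2$. They posed the problem of determining the correct threshold in higher dimensions.

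### New results

Let $\Omega$ be $\mathbb R^d$, the orthant $[0,\infty)^d$, a cube or a flat torus. Let $B(x)$ be the closed unit ball of $\Omega$ centred at $x$, and put
$$Kf(x)=\frac1{|B(x)|}\int_{B(x)}f.$$

**Definition.** An *$\alpha$-pair* in $\Omega$ consists of Borel functions $s,t:\Omega\to[0,1]$ with $s+t\le1$ such that
$$Kt(x)\ge\alpha\ \text{ whenever } s(x)>0,\qquad Ks(x)\le1-\alpha\ \text{ whenever } t(x)<1.$$
It is an *$\alpha$-barrier* if, in addition, $s$ and $t$ have bounded support and $\int s>\int t$. Let $\tau_d$ be the supremum of those $\alpha$ for which $\mathbb R^d$ has an $\alpha$-barrier. Define $\kappa_d$ in the same way for $[0,\infty)^d$.

**Theorem 1.** *For all $d\ge1$ and $\varepsilon>0$ there are $C,c>0$ such that the following holds for $C(\log n/n)^{1/d}\le r\le c$. Let $(G,\beta)$ be $(T_d(n,r),\tau_d)$ or $(G_d(n,r),\kappa_d)$. Then a.a.s.*

*(a) every $(\beta+\varepsilon)$-subgraph of $G$ is Hamiltonian;*

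*(b) some $(\beta-\varepsilon)$-subgraph of $G$ has neither a Hamilton cycle nor a perfect matching.*

For even $n$, this also determines the threshold for perfect matchings.

Put $\nu=d/2$. The average of $e^{i\xi\cdot x}$ over the unit ball is $h(|\xi|)$, where
$$h(u)=\Gamma(\nu+1)(2/u)^\nu J_\nu(u)$$
and $J_\nu$ is the Bessel function. Let $\lambda_d=-\min h$.

**Theorem 2.**

*(i) $\tau_1=\kappa_1=1/2$.*

*(ii) $1/2<\tau_d\le\kappa_d$ for every $d\ge2$.*

*(iii) There is an absolute constant $c_0>0$ such that $c_0\lambda_d\le\tau_d-1/2\le\lambda_d/2$ for every $d\ge2$. Moreover, $\lambda_d=(2/e)^{d/2+o(d)}$.*

*(iv) $1-\kappa_d=e^{-\Theta(d)}$ as $d\to\infty$.*

The conclusions for $T_1$, and the failure of the conjecture for $T_2$, recover results of [4]. The remaining conclusions are new. In particular:

- For small radii the conjecture holds on the interval, and it fails in both models for every $d\ge2$. By (i) and the example in [4], Theorem 1 needs an upper bound on $r$.
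- Since $\lambda_2=0.1322\ldots$ and $\lambda_3=0.0861\ldots$, we have $\tau_2<0.567$ and $\tau_3<0.544$.
- In the cube, deleting an exponentially small (in $d$) proportion of the edges at each vertex can destroy Hamiltonicity.

We do not obtain closed forms for $\tau_d$ or $\kappa_d$ when $d\ge2$.

### Method

We use the scheme of Espuny Díaz [1]: tessellate space into cells, route a cycle along a spanning tree of the cells using each tree edge at most twice, and absorb the remaining vertices through edges to other cells. In [1] the cells are cliques. Here they may span no edges, so we link nearby vertices through common neighbours, as in [2, 4].

The absorbing method is due to Rödl, Ruciński and Szemerédi [7], and we use odd-cycle absorbers as in [6]. Our use of a reservoir and of layered matchings in a regular subgraph follows the outline of [4]. The main new steps are Lemma 3, which turns a failure of Hall's condition into a barrier, and the analysis of barriers in Sections 4–6.

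## 2. Barriers, and the proof of Theorem 1(b)

Write $A^+$ for the set of points at distance at most 1 from $A$. The definition gives the following *restriction property*: if $(s,t)$ is an $\alpha$-pair and $A$ is Borel, then $(s1_A,t1_{A^+})$ is an $\alpha$-pair.

Restricting the constant pair $(1/2+\eta,1/2-\eta)$ to a large cube gives a $(1/2-\eta)$-barrier. Also, a barrier in $\mathbb R^d$ can be translated deep into the orthant. Hence
$$1/2\le\tau_d\le\kappa_d.\tag{2}$$

In this section and the next we rescale by $1/r$. The vertex set $V$ then lies in a cube or torus $\Lambda$ of side $1/r$, and edges join points at distance at most 1. The expected number of vertices per unit volume is $N=nr^d\ge C^d\log n$.

**Proof of Theorem 1(b).** Fix an $\alpha$-barrier $(s,t)$ with $\alpha>\beta-\varepsilon/2$. If $c$ is small, it can be regarded as a barrier in $\Lambda$. Independently put a vertex at $x$ into $S$ with probability $s(x)$, into $T$ with probability $t(x)$, and otherwise into neither. Obtain $H$ by deleting all edges with one end in $S$ and the other outside $T$.

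Condition on the position $x$ and the label of a vertex. Its numbers of neighbours in $V$, $S$ and $T$ are binomial, with means $(n-1)r^d|B(x)|$ times $1$, $Ks(x)$ and $Kt(x)$, respectively. Here $|B(x)|\ge2^{-d}\theta_d$. By Chernoff's bound and a union bound, for large $C$, a.a.s. the proportions of neighbours in $S$ and $T$ are within $\varepsilon/2$ of $Ks(x)$ and $Kt(x)$ at every vertex.

Almost surely, vertices in $S$ have $s(x)>0$ and vertices outside $T$ have $t(x)<1$. Vertices in $T$ lose no edges. So $H$ is a.a.s. a $(\beta-\varepsilon)$-subgraph.

Finally, $|S|/N\to\int s$ and $|T|/N\to\int t$ in probability. Thus a.a.s. $|N_H(S)|\le|T|<|S|$, which excludes both a Hamilton cycle and a perfect matching. ∎

## 3. Proof of Theorem 1(a)

Choose constants from right to left so that
$$1/C\ll\eta\ll\rho\ll\gamma\ll\delta\ll\varepsilon,1/d,\qquad c\ll\delta.$$
In this section, implicit constants and $c_1,c_2>0$ depend only on $d$.

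Partition $\Lambda$ into congruent cubical *cells* of side between $\delta/2$ and $\delta$. Let $m$ be $N$ times the volume of a cell, so $m\ge(C\delta/2)^d\log n$. A.a.s. every cell contains $(1\pm\gamma)m$ vertices. We assume this from now on; it is the only property of $V$ that we use.

Two points are *close* if their cells are equal or touch. A vertex set is *sparse* if it has at most $\gamma m$ vertices in each cell. For $W\subseteq V$, let $f_W$ be the function equal to $|W\cap Q|/|V\cap Q|$ on each cell $Q$.

Suppose $x$ and $v$ are close. Apart from cells of total volume $O(\delta)$, each cell lies in both of $B(x)$ and $B(v)$ or meets neither. Consequently, for a vertex $v$, a vertex $u$ close to $v$, and a point $x$ close to $v$,
$$d_G(v)=N|B(v)|+O(\delta N),\qquad |N_G(u)\triangle N_G(v)|=O(\delta N),\tag{3}$$
$$Kf_W(x)=\frac{|N_G(v)\cap W|}{d_G(v)}+O(\delta).\tag{4}$$

### 3.1 Hall's condition

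**Lemma 3.** *Let $H$ be a $(\beta+\varepsilon/2)$-subgraph of $G$, and let $U$ be sparse. There is a permutation $\pi$ of $V\setminus U$ such that $v\pi(v)\in E(H)$ for all $v\in V\setminus U$.*

**Proof.** Suppose not, and put $\alpha=\beta+\varepsilon/2$. By Hall's theorem, some $X\subseteq V\setminus U$ has $|N_H(X)\setminus U|<|X|$. Put $S=X\setminus N_H(X)$ and $T=N_H(S)$. Then $T\subseteq N_H(X)\setminus X$. Hence $S\cap T=\emptyset$ and $|T\setminus U|<|S|$.

*Step 1: an almost-barrier.* Let $s=f_S$ and $t=f_T$. Call a cell *active* if it meets $S$, and let $a\ge1$ be the number of active cells. A vertex of $S$ has all its $H$-neighbours in $T$, and a vertex outside $T$ has none in $S$. By (4):

- $Kt\ge\alpha-O(\delta)$ on every cell that equals or touches an active cell;
- $Ks\le1-\alpha+O(\delta)$ wherever $t<1$.

The cells meeting $S\cup T$ have total volume $O(a)$. Since $U$ is sparse and each cell has $(1\pm\gamma)m$ vertices,
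$$\int t=O(a),\qquad \int s-\int t\ge-O(\gamma a).\tag{5}$$

*Step 2: gaining mass.* Call a cell *improvable* if it equals or touches an active cell and $s\le3/4$ on it. If $x$ lies in an active cell, then $Ks(x)<3/4$ by (2), so $s(y)\le3/4$ for some $y\in B(x)$. The first cell with $s\le3/4$ on the segment from $x$ to $y$ is improvable. So every active cell is within distance 1 of an improvable cell.

Take a maximal family of improvable cells at pairwise distances greater than 2. Every active cell is within distance 4 of a member, so there are at least $c_1\delta^da$ members. Set $(s',t')=(1,0)$ on these cells and $(s',t')=(s,t)$ elsewhere.

A unit ball meets at most one altered cell. On altered cells we had $Kt\ge\alpha-O(\delta)$, and hence also $Ks\le1-\alpha+O(\delta)$. Therefore $(s',t')$ is an $\alpha'$-pair for some $\alpha'=\alpha-O(\delta)>\beta$.

We have $\int s'\ge\int s+c_2\delta^{2d}a$ and $t'\le t$. By (5) and $\gamma\ll\delta$, there is $\zeta=\zeta(d,\delta)>0$ with
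$$\int s'>(1+\zeta)\int t'.$$

*Step 3: localising.* Cut $\Lambda$ into tiles by a uniformly shifted cubical grid of side $1/(10r)$. For each $x$, the expected number of tiles $A$ with $x\in A^+$ is at most $(1+20r)^d\le1+\zeta$. So for some shift, some tile satisfies $\int_As'>\int_{A^+}t'$.

Restrict $(s',t')$ to this tile. In the torus, the result lifts to an $\alpha'$-barrier in $\mathbb R^d$. In the cube, the tile is at distance greater than 2 from at least one face in each opposite pair. After reflections we obtain an $\alpha'$-barrier in the orthant. Both cases contradict $\alpha'>\beta$. ∎

From now on, fix a $(\beta+\varepsilon)$-subgraph $H$ of $G$.

**Lemma 4.** *If $U$ is sparse, then $V\setminus U$ can be partitioned into paths of $H$, possibly single vertices, so that each cell contains at most $\eta m$ endvertices.*

**Proof.** Apply Lemma 3 a total of $D=\lceil m\rceil$ times, deleting the edges $v\pi(v)$ after each application. This is allowed because each vertex loses at most $2D\le\varepsilon d_G(v)/2$ edges. The arcs $v\to\pi(v)$ form a digraph on $V\setminus U$ without repeated arcs, with all in- and outdegrees equal to $D$.

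Put $\ell=\lceil20/\eta\rceil$ and colour $V\setminus U$ randomly with colours $1,\dots,\ell$. By Chernoff's bound, there is a colouring in which:

- every vertex has $(1\pm1/\ell)D/\ell$ inneighbours and $(1\pm1/\ell)D/\ell$ outneighbours of each colour;
- every cell has at most $2m/\ell$ vertices of each colour.

Fix $i<\ell$. Give each arc from colour $i$ to colour $i+1$ the weight $\ell/((1+1/\ell)D)$. Each vertex of these two colours receives total weight in $[1-2/\ell,1]$. Extend the weights to a flow in the network
$$\text{source}\to\text{cells}\to\text{colour }i\to\text{colour }i+1\to\text{copies of cells}\to\text{sink},$$
where each vertex is attached to its own cell. By flow integrality, there is an integral flow in which each arc value is rounded up or down. It gives a matching $M_i$ that misses at most $4m/\ell^2+1$ vertices of each of the two colours in each cell.

The matchings $M_1,\dots,M_{\ell-1}$ together partition $V\setminus U$ into paths. An endvertex has colour $1$ or $\ell$, or is missed by a matching involving its colour. So each cell has at most $4m/\ell+2\ell(4m/\ell^2+1)\le\eta m$ endvertices. ∎

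### 3.2 The Hamilton cycle

**Connections.** By (2) and (3), close vertices $u,v$ satisfy
$$|N_H(u)\cap N_H(v)|\ge2\varepsilon d_G(u)-O(\delta N)\ge3m.\tag{6}$$
A sparse set has at most $O(\gamma N)\le m$ vertices in any unit ball. This gives the following property.

$(*)$ *Let $F$ be sparse, and let $u\ne v$ be vertices at distance bounded in terms of $d,\delta$. Then $H$ has a $u$–$v$ path of even length, bounded in terms of $d,\delta$, whose interior avoids $F$.*

Indeed, follow the cells along the segment from $u$ to $v$. Choose distinct vertices $u=u_0,u_1,\dots,u_k=v$, with consecutive ones close and the intermediate ones outside $F$. Join consecutive vertices through new common neighbours outside $F$, using (6).

**The reservoir.** Select each vertex with probability $\rho$. By Chernoff's bound and (6), there is a set $R$ with between $\rho m/2$ and $2\rho m$ vertices in each cell, such that any two close vertices have at least $\rho m$ common $H$-neighbours in $R$.

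**Absorbers.** Process the vertices $v\in R$ in turn. All new vertices are chosen outside $R$ and outside the set already used.

Choose an $H$-neighbour $a$ of $v$, and join $v$ to $a$ by $(*)$. This gives an odd cycle, which we label in cyclic order as
$$a,\ v,\ y_1,\dots,y_k,\ b,\ x_k,\dots,x_1\qquad(k\ge0).$$
Use $(*)$ to join each $x_i$ to $y_i$ by a new path $P_i$. Traversing these paths in alternating directions gives two $a$–$b$ paths,
$$a\,x_1P_1y_1\,y_2P_2x_2\cdots b\qquad\text{and}\qquad a\,v\,y_1P_1x_1\,x_2P_2y_2\cdots b.$$
For $k=0$ they are $ab$ and $avb$. Their vertex sets differ only in $v$. Call the first path the *absorber* of $v$.

For each cell $Q$, use $(*)$ to join the absorbers of the vertices of $R\cap Q$ into one path $A_Q$. Any subset of $R\cap Q$ can be incorporated into $A_Q$ without changing its ends.

For some $M=M(d,\delta)$, each $v\in R$ accounts for at most $M$ used vertices, all within distance $M$ of $v$. Since $\rho\ll\gamma,\delta$, the used vertices together with $R$ remain sparse throughout. This justifies every application of $(*)$.

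**Joining along a spanning tree.** Apply Lemma 4 with $U=R\cup\bigcup_QV(A_Q)$, and add the paths $A_Q$ to the resulting family. We obtain a partition $\mathcal P$ of $V\setminus R$ into paths. Each cell contains at most $3\eta m$ ends, where a one-vertex path counts twice.

Form a multigraph on the cells, with one edge (possibly a loop) for each path of $\mathcal P$, joining the cells of its ends. Take a spanning tree of the graph of touching cells. Add each tree edge once or twice so that all degrees become even. To do this, work from the leaves towards a root; the root then has even degree by the handshake lemma. The resulting multigraph is connected, so it has an Euler tour.

For each added edge $QQ'$, choose one vertex in $R\cap Q$ and one in $R\cap Q'$ as its ends, all these vertices being distinct. At most $2\cdot3^d$ are chosen in any cell. We now link the following close pairs:

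- the two ends of each added edge;
- for each two consecutive edges of the tour, their ends in the cell where the tour passes from one to the other.

Link each pair through a new common neighbour in $R$. Any unit ball contains at most $O(\delta^{-d})(\eta m+1)<\rho m$ reservoir vertices used in this process, so the choices can be made greedily.

The result is a single cycle containing every path of $\mathcal P$. Incorporating the unused vertices of $R$ into the paths $A_Q$ makes it a Hamilton cycle. ∎

## 4. Dimension one

**Proof of Theorem 2(i).** By (2), it suffices to rule out an $\alpha$-barrier $(s,t)$ in $[0,\infty)$ with $\alpha>1/2$. Suppose one exists.

We first contract the unused space. Put $p(x)=\int_0^x(s+t)$ and $\ell=\int(s+t)$. The images under $p$ of the measures $s\,dx$ and $t\,dx$ have densities $\tilde s,\tilde t$ with $\tilde s+\tilde t=1_{[0,\ell]}$. We may take $\tilde s=0$ outside the nonempty compact set $E=p(\overline{\{s>0\}})$.

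Let $u=p(x)$ with $x\in\overline{\{s>0\}}$. By continuity, $Kt(x)\ge\alpha$. Since $p$ is 1-Lipschitz and $u\le x$, we have $p(B(x))\subseteq B(u)$ and $|B(u)|\le|B(x)|$. Hence $K\tilde t>1/2$ on $E$.

Define $F(x)=\int_0^x(2\tilde t-1)$ for $x\ge0$, and $F(x)=0$ for $x<0$. Then $F$ is 1-Lipschitz, $F(\ell)=\int t-\int s<0$, and
$$F(u+1)>F(u-1)\qquad(u\in E).\tag{7}$$

Put $\Psi(u)=F(u)+F(u-1)$. Then $\Psi(0)=0$, and:

- $\Psi(u+1)>\Psi(u)$ for $u\in E$;
- $\Psi$ is nondecreasing on each interval of $[0,\ell]\setminus E$, since $F$ has slope 1 there;
- $\Psi$ is nonincreasing on $[\ell,\infty)$, since $F$ has slope $-1$ there.

By the first two properties, the largest $u\in[0,\ell+1]$ with $\Psi(u)\ge0$ is at least $\ell$. By the third, $\Psi(\ell)\ge0$.

We claim that $F(\ell)\ge F(\ell-1)$. Let $y=\max E$. If $\ell-y\ge1/2$, the claim holds because $F$ has slope 1 on $[\ell-1/2,\ell]$. Otherwise, (7) gives
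$$F(\ell)-(y+1-\ell)=F(y+1)>F(y-1)\ge F(\ell-1)-(\ell-y),$$
so $F(\ell)-F(\ell-1)>1-2(\ell-y)>0$.

Thus $2F(\ell)\ge\Psi(\ell)\ge0$, a contradiction. ∎

## 5. Barriers in $\mathbb R^d$

We use the following standard facts [8, §§10.14, 10.17, 10.19, 10.21].

- **(J1)** $|J_\nu|\le1$ on $(0,\infty)$, and $J_\nu>0$ on $(0,\nu]$.
- **(J2)** For fixed $d$, $h(u)=A_0u^{-a}(\cos(u-\varphi)+O(1/u))$ as $u\to\infty$. Here $a=(d+1)/2$, $\varphi=a\pi/2$ and $A_0=A_0(d)>0$.
- **(J3)** For fixed $x$, $\nu^{1/3}J_\nu(\nu+x\nu^{1/3})\to2^{1/3}\mathrm{Ai}(-2^{1/3}x)$ as $\nu\to\infty$. The limit is negative for some $x>0$.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with its uniform probability measure. Given a linear map $L:\mathbb R^d\to\mathbb R^k$ and a function $\sigma$ on $\mathbb T^k$, let $K_L\sigma(z)$ be the average of $\sigma(z+Lx)$ over $x$ in the unit ball. The operator $K_L$ multiplies $e^{ij\cdot z}$ by $h(|L^{\mathsf T}j|)$.

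**Lemma 5.** *Let $\sigma\ge0$ be a Borel function with mean $\mu$ and $\sup\sigma<2\mu$. If $K_L\sigma\le(1-2\varepsilon)\mu$ wherever $\sigma>0$, then $\tau_d\ge1/2+\varepsilon$.*

**Proof.** For small $\eta>0$ and any $z$, put
$$s(x)=\frac{1+\eta}{2\mu}\,\sigma(z+Lx),\qquad t=1-s.$$
This is an $\alpha$-pair with $1-\alpha=(1+\eta)(1/2-\varepsilon)$. For a large cube $A$, the mean over $z$ of $\int_As-\int_{A^+}t$ is
$$\tfrac12(1+\eta)|A|-\tfrac12(1-\eta)|A^+|>0.$$
So for some $z$ the restriction to $A$ is an $\alpha$-barrier. Let $\eta\to0$. ∎

### 5.1 Proof of Theorem 2(ii)

Fix $d\ge2$. We use very thin, wavy stripes. The waves spread each harmonic over many frequencies, and Kronecker's theorem lets us prescribe the multiplier at almost all of them.

Put $h_\omega(u)=A_0^{-1}\omega^ah(\omega u)$. By (J2), there is $A=A(d)$ with $|h_\omega(u)|\le A$ for all $u,\omega\ge1$. For fixed $u>0$,
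$$h_\omega(u)=u^{-a}\cos(\omega u-\varphi)+o(1)\qquad(\omega\to\infty).\tag{8}$$
Write $\|f\|_*$ for the sum of the absolute values of the Fourier coefficients of $f$.

*Step 1: the profile.* The arc $I=\{y\in\mathbb T:\cos y\le1/3\}$ has measure greater than $1/2$. The first and second Fourier coefficients of $1_I$ are nonzero. Smoothing and normalising $1_I$, we obtain a smooth even function $g\ge0$ supported in $I$, with mean 1, $\max g<2$ and $\hat g(1)\hat g(2)\ne0$.

On $I$ we have $\cos y+\frac12\cos2y\le-1/18$. Choose real numbers $w_k=w_{-k}$, zero unless $|k|\in\{1,2\}$ and with $|w_k|\le3^{-a}$, such that
$$P(y)=\sum_kw_k\hat g(k)e^{iky}$$
is a positive multiple of $\cos y+\frac12\cos2y$. Fix $p>0$ such that $P\le-6p$ on $I$.

*Step 2: the waves.* For $z\in\mathbb T^q$ put $\psi(z)=\sum_{i=1}^q\cos z_i$, and expand
$$\sigma_0(y,z)=g(y+\psi(z))=1+\sum_{k\ne0,\ j\in\mathbb Z^q}c_{k,j}e^{i(ky+j\cdot z)}.$$
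Call $(k,j)$ *primitive* if its coordinates have greatest common divisor 1.

Let $k\ne0$ and let $l$ be a prime dividing $k$. The function $x\mapsto e^{ik\cos x}$ is not $2\pi/l$-periodic. So its squared Fourier mass on $l\mathbb Z$ is some number $\vartheta<1$. The corresponding mass of $e^{ik\psi}$ on $l\mathbb Z^q$ is $\vartheta^q$, which tends to 0. Since $\sum k^2|\hat g(k)|^2<\infty$, dominated convergence lets us fix $q$ with
$$(A+1)^2\sum_{(k,j)\text{ not primitive}}k^2|c_{k,j}|^2\le p^2.\tag{9}$$

As $\sigma_0$ is smooth, there is a finite set $\mathcal J=-\mathcal J$ of pairs with $k\ne0$ such that
$$(A+1)\sum_{k\ne0,\ (k,j)\notin\mathcal J}|c_{k,j}|\le p.\tag{10}$$
Let $\mathcal D$ be the finite set of nonzero differences $j-j'$ with $(k,j),(k,j')\in\mathcal J$ for some $k$. Fix $z_0\in\mathbb T^q$ with $\cos(\pm j\cdot z_0-\varphi)\ne0$ for all $j\in\mathcal D$ and both signs.

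*Step 3: the frequencies.* For $v\in\mathbb R^q$ and $\omega\ge1$, define
$$Lx=\omega(x_1,x_2v),\qquad \ell_{k,j}=\sqrt{k^2+(j\cdot v)^2}.$$
This is where we use $d\ge2$. The operator $Mf=A_0^{-1}\omega^a(K_Lf-\int f)$ kills constants and multiplies each other character $(k,j)$ by $h_\omega(\ell_{k,j})$.

Take one primitive pair from each class $(\pm k,\pm j)$ that meets $\mathcal J$. We claim that, for almost every $v$, the corresponding numbers $\ell_{k,j}$ together with $v_1,\dots,v_q$ are linearly independent over $\mathbb Q$.

They are real-analytic in $v$, so it suffices to prove linear independence as functions. Taking the odd part of a relation shows that the coefficients of the $v_i$ vanish. The vectors $j/k$ are distinct up to sign, so for some $v_0$ the numbers $(j\cdot v_0/k)^2$ are distinct. On the line $v=xv_0$ the remaining functions are
$$|k|\sqrt{1+x^2(j\cdot v_0/k)^2}.$$
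Every Taylor coefficient of $\sqrt{1+X}$ is nonzero, so these functions are independent by the Vandermonde determinant. This proves the claim.

Choose such a $v$, very small. In particular, $\ell_{k,j}\le3$ for $(k,j)\in\mathcal J$ with $|k|\le2$. Then $|w_k|\le\ell_{k,j}^{-a}$ throughout $\mathcal J$. By Kronecker's theorem and (8), there is a sequence $\omega\to\infty$ along which $\omega v\to z_0$ in $\mathbb T^q$ and $h_\omega(\ell_{k,j})\to w_k$ for all primitive $(k,j)\in\mathcal J$. Along this sequence,
$$h_\omega(|j\cdot v|)\to|j\cdot v|^{-a}\cos(\pm j\cdot z_0-\varphi)\qquad(j\in\mathcal D).$$
Taking first $v$ small and then $\omega$ far along the sequence, we can make every $|h_\omega(|j\cdot v|)|$, $j\in\mathcal D$, as large as we wish, while also ensuring that
$$\sum_{(k,j)\in\mathcal J\text{ primitive}}|h_\omega(\ell_{k,j})-w_k|\,|c_{k,j}|\le p.\tag{11}$$

*Step 4: correcting the other frequencies.* Put
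$$R_k(z)=\sum_{j:\ (k,j)\in\mathcal J\text{ not primitive}}(h_\omega(\ell_{k,j})-w_k)c_{k,j}e^{ij\cdot z},\qquad W=\frac1p\sum_{k\ne0}k^2|R_k|^2.$$
By Cauchy–Schwarz and $\sum_{k\ne0}k^{-2}<4$, we have $\sum_k|R_k|\le2\sqrt{pW}\le p+W$. Together with (10) and (11), this gives
$$M\sigma_0(y,z)\le P(y+\psi(z))+3p+W(z).\tag{12}$$

The function $W$ is a nonnegative trigonometric polynomial with frequencies in $\mathcal D\cup\{0\}$. By (9), $|\hat W(j)|\le\hat W(0)\le p$. Define the real function
$$b(z)=-\sum_{j\in\mathcal D}\frac{\hat W(j)}{h_\omega(|j\cdot v|)}\,e^{ij\cdot z}.$$
Then $Mb=\hat W(0)-W\le p-W$. By Step 3, we may assume that $\|b\|_*$ is so small that
$$\|b\|_*<1,\qquad(1+\|b\|_*)\max g<2,\qquad A\|b\|_*\|\sigma_0\|_*\le p.$$

Set
$$\sigma=(1+b)\sigma_0=\sigma_0+b+b(\sigma_0-1).$$
This function is nonnegative, has mean 1, and has maximum less than 2. All frequencies of $b(\sigma_0-1)$ have $k\ne0$, and hence $\ell_{k,j}\ge1$. Therefore $|M(b(\sigma_0-1))|\le p$. By (12),
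$$M\sigma\le P(y+\psi(z))+5p.$$
Wherever $\sigma>0$ we have $y+\psi(z)\in I$, so $K_L\sigma\le1-A_0\omega^{-a}p$ there. Lemma 5 gives $\tau_d>1/2$, and (2) completes the proof. ∎

### 5.2 Proof of Theorem 2(iii)

*Upper bound.* We use a Hoffman-type eigenvalue argument. On $L^2(\mathbb R^d)$ the operator $K$ is self-adjoint, and $\langle f,Kf\rangle\ge-\lambda_d\|f\|_2^2$ by Plancherel's theorem. For an $\alpha$-barrier $(s,t)$,
$$\begin{aligned}4\alpha\int s\le4\langle s,Kt\rangle&=\langle s+t,K(s+t)\rangle-\langle s-t,K(s-t)\rangle\\&\le(1+\lambda_d)\int(s+t)<2(1+\lambda_d)\int s.\end{aligned}$$
Hence $\tau_d\le(1+\lambda_d)/2$.

*The size of $\lambda_d$.* Let $\omega$ minimise $h$. By (J1), $\omega>\nu$, and
$$\lambda_d\le E_d:=\Gamma(\nu+1)(2/\nu)^\nu=(2/e)^{\nu+o(\nu)}.$$
Evaluating $h$ at $\nu+x\nu^{1/3}$, with $x$ as in (J3), gives $\lambda_d\ge E_de^{-o(\nu)}$.

*Lower bound.* We use a hexagonal pattern. For $(z_1,z_2)\in\mathbb T^2$, put $z_3=-z_1-z_2$ and $f=\cos z_1+\cos z_2+\cos z_3$. Let $S$ be the set on which some $z_i$ is within $2\pi/9$ of $\pi$. The $z_i$ are pairwise independent, so $S$ has measure
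$$\mu\ge3\cdot\tfrac29-3\cdot\left(\tfrac29\right)^2=\tfrac{14}{27}>\tfrac12.$$
Since $f\le\cos z_i+2|\cos(z_i/2)|$ for each $i$, on $S$ we have
$$f\le-\cos(2\pi/9)+2\sin(\pi/9)<-0.08.$$
By symmetry, the Fourier coefficients of $1_S$ at the six characters $e^{\pm iz_1},e^{\pm iz_2},e^{\pm iz_3}$ all equal $b_0=\frac13\int_Sf<-0.01$.

Let $Lx=(\xi_1\cdot x,\xi_2\cdot x)$, where $\xi_1,\xi_2$ have length $\omega$ and form an angle of $2\pi/3$. The character $(k,l)$ has multiplier $h(\omega\sqrt{k^2-kl+l^2})$. The form $k^2-kl+l^2$ equals 1 at the six characters above, and is at least 3 at every other nontrivial character. By (J1), for large $d$ these other characters contribute at most
$$E_d\sum_{k^2-kl+l^2\ge3}(k^2-kl+l^2)^{-\nu/2}=O(3^{-\nu/2}E_d)=o(\lambda_d).$$
The function $K_L1_S$ is continuous, so it equals its absolutely convergent Fourier series. For large $d$ we obtain, on $S$,
$$K_L1_S=\mu-2\lambda_db_0f+o(\lambda_d)\le\mu-10^{-3}\lambda_d.$$
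Lemma 5 gives $\tau_d\ge1/2+\lambda_d/2000$ for large $d$. Part (ii) covers the finitely many remaining $d\ge2$. ∎

## 6. The high-dimensional cube

**Proof of Theorem 2(iv).** The result (1) of [2] and Theorem 1(b) give $1-\kappa_d\ge1/(2d^{d/2}\theta_d)=e^{-O(d)}$.

For the other direction we construct a barrier in $\mathcal O=[0,\infty)^d$. The idea is that a random neighbour of a typical point has fewer coordinates near zero, which confines it to a much smaller set.

Rescale so that balls have radius $\sqrt d$. Let $Y$ be uniform in the ball of this radius about the origin of $\mathbb R^d$, and let $Z$ be a standard Gaussian vector. On the ball, the density of $Z$ is at least $(2\pi e)^{-d/2}$. By Stirling's formula, for large $d$ the density of $Y$ is therefore at most $d$ times that of $Z$.

Let $\Phi$ be the standard normal distribution function, and put $I=-\int_0^\infty\log\Phi<\infty$. For $u>0$ and $x\ge0$, define
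$$p(x)=\mathbb P(x+Z_1\le u\mid x+Z_1\ge0)=\frac{\Phi(x)-\Phi(x-u)}{\Phi(x)}.$$
As $u\to0$, dominated convergence gives $u^{-1}\int_0^\infty p\to\int_0^\infty\Phi'/\Phi=\log2<0.7$. Fix $u\in(0,1)$ with $\int_0^\infty p<0.7u$. Put $b=u/210$, choose absolute constants $\delta\ll\eta\ll u$, and let $d$ be large.

Let $q(x)$ be the number of coordinates of $x$ that are at most $u$. Let $S$ consist of the points $x\in\mathcal O$ satisfying
$$\Big|\sum x_i-d/\delta\Big|\le\eta d,\qquad q(x)>0.9\delta ud,\qquad\sum p(x_i)\le0.7\delta ud,\tag{13}$$
$$\prod\Phi((1-\eta)x_i)\ge e^{-2I\delta d},\qquad\prod\frac{\Phi(x_i)}{\Phi((1-\eta)x_i)}\le e^{2I\eta\delta d}.\tag{14}$$
Let
$$T=\Big\{y\in\mathcal O:\ \sum y_i\le d/\delta+2\eta d,\ \ q(y)\le0.8\delta ud\Big\}.$$
These sets are bounded and disjoint. Put $\xi=e^{-b\delta d/2}$.

*Volumes.* Let $X$ have independent coordinates with density $\delta e^{-\delta x}$ on $[0,\infty)$. Then $\mathbb EX_1=1/\delta$ and $\mathbb P(X_1\le u)>0.9\delta u$. Since the density is at most $\delta$, we also have $\mathbb Ep(X_1)<0.7\delta u$ and
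$$\mathbb E[-\log\Phi((1-\eta)X_1)]\le\frac{\delta I}{1-\eta},\qquad\mathbb E\log\frac{\Phi(X_1)}{\Phi((1-\eta)X_1)}\le\frac{\delta I\eta}{1-\eta}.$$
The law of large numbers gives $\mathbb P(X\in S)\ge1/2$. Chernoff's bound for $q(X)$ gives $\mathbb P(X\in T)\le e^{-b\delta d}$.

The density of $X$ is at most $(\delta/e)^de^{\eta\delta d}$ on $S$, and at least $(\delta/e)^de^{-2\eta\delta d}$ on $T$. Therefore
$$|T|\le2e^{(3\eta-b)\delta d}|S|<\xi|S|.\tag{15}$$

*Neighbourhoods.* Fix $x\in S$. We may write $Y=R\sqrt d\,Z/|Z|$ with a random $R\in[0,1]$. If $|Z|\ge(1-\eta)\sqrt d$ and $x+Z/(1-\eta)\in\mathcal O$, then $x+Y\in\mathcal O$ by convexity. The chi-square tail bound gives $\mathbb P(|Z|<(1-\eta)\sqrt d)\le e^{-\eta^2d/4}$. By (14) and $\delta\ll\eta$,
$$\mathbb P(x+Y\in\mathcal O)\ge\prod\Phi((1-\eta)x_i)-e^{-\eta^2d/4}\ge\frac12\prod\Phi((1-\eta)x_i).\tag{16}$$

If $x+Z\in\mathcal O\setminus T$, then $\sum Z_i>\eta d$ or $q(x+Z)>0.8\delta ud$. Conditioned on $x+Z\in\mathcal O$, the coordinates are independent, and $q(x+Z)$ has mean at most $0.7\delta ud$ by (13). Chernoff's bound and the density comparison give
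$$\mathbb P(x+Y\in\mathcal O\setminus T)\le d\Big(e^{-\eta^2d/2}+e^{-b\delta d}\prod\Phi(x_i)\Big).$$
Dividing by (16) and using (14),
$$1-K1_T(x)\le2d\Big(e^{(2I\delta-\eta^2/2)d}+e^{(2I\eta-b)\delta d}\Big)\le\xi.$$

Now take $s=\xi1_S$ and $t=1_T$. We have $Kt\ge1-\xi$ wherever $s>0$, and $Ks\le\xi$ everywhere. By (15), $\int s>\int t$. So $(s,t)$ is a $(1-\xi)$-barrier, and $1-\kappa_d\le e^{-b\delta d/2}$. ∎
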